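\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\p}{\partial}
\newcommand{\tO}{\tilde\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Euler flows with stagnation points in a nozzle]{A short proof of uniqueness, existence and free boundary regularity for steady Euler flows with stagnation points in a nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
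Li, L\"u, Shahgholian and Xie studied steady incompressible Euler flows that enter an infinitely long planar nozzle as a Poiseuille flow. They proved that there is at most one such flow with positive horizontal velocity, and that there is always a Lipschitz flow whose non-stagnant region is bounded by two $C^1$ graphs. We give short proofs of both theorems, with all of their conclusions, using only textbook linear elliptic theory.

First, uniqueness and the far field behavior follow from one identity for the heights of the streamlines. Second, the flow is constructed by monotone iteration. Finally, the pressure is largest where the fluid is at rest. This forces the free boundary to be convex and replaces the regularity theory of the obstacle problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
The velocity $\bu=(u_1,u_2)$ and the pressure $p$ of a steady ideal fluid in a planar domain $\Omega$ with impermeable walls satisfy
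\begin{equation}\label{euler}
(\bu\cdot\nabla)\bu+\nabla p=0,\quad \Div\bu=0\quad\text{in }\Omega,
\qquad \bu\cdot\mathbf n=0\quad\text{on }\p\Omega.
\end{equation}
In a flat strip, Hamel and Nadirashvili \cite{HN} showed that a classical solution whose speed has a positive lower bound is a shear flow. This hypothesis fails for the Poiseuille flow of flux $Q>0$,
\[
\bar\bu=(\bar u_1(x_2),0),\qquad \bar u_1(x_2)=6Qx_2(1-x_2),\qquad 0\le x_2\le1,
\]
which is at rest on both walls. When $\bar\bu$ is prescribed upstream in a curved nozzle, the stream function solves an equation with a non-Lipschitz nonlinearity, and the fluid may be at rest on an open set. Li, L\"u, Shahgholian and Xie \cite{LLSX} solved this problem. Our purpose is to give a simpler proof of their results.

\subsection{Main results}
The nozzle is
\[
\Omega=\{(x_1,x_2): x_1\in\R,\ h_0(x_1)<x_2<h_1(x_1)\},
\]
where $h_0<h_1$ belong to $C^{2,\alpha}(\R)$ for some $\alpha\in(0,1)$. We assume that $(h_0,h_1)=(0,1)$ near $-\infty$ and $(h_0,h_1)=(a,b)$ near $+\infty$, with constants $0\le a<b\le1$. The next two theorems are Theorem 1.2 (with Proposition 1.3) and Theorem 1.4 in the arXiv version of \cite{LLSX}.

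\begin{theorem}\label{thmU}
Problem \eqref{euler} has at most one solution $\bu\in C^2(\Omega)\cap C^{0,1}(\bar\Omega)$ such that $u_1>0$ in $\Omega$ and $u_1(x_1,\cdot)\to\bar u_1$ uniformly on $[0,1]$ as $x_1\to-\infty$. In particular, $\bar\bu$ is the only such solution in $\R\times(0,1)$.
\end{theorem}

\begin{theorem}\label{thmE}
Problem \eqref{euler} has a solution $\bu\in C^{0,1}(\bar\Omega)$ with the following properties.
\begin{enumerate}
\item Uniformly in $x_2$, one has $\bu\to\bar\bu$ as $x_1\to-\infty$ and $\bu\to(\bar u_{1,b-a}(x_2-a),0)$ as $x_1\to+\infty$. The profile $\bar u_{1,b-a}$ is defined in Section \ref{secshear}.
\item There are $\tilde h_0,\tilde h_1\in C^1(\R)$ with $h_0\le\tilde h_0<\tilde h_1\le h_1$ such that $u_1>0$ in $\tO=\{\tilde h_0(x_1)<x_2<\tilde h_1(x_1)\}$ and $\bu=0$ in $\Omega\setminus\tO$.
\item Near each point where $\tilde h_i\ne h_i$, the function $\tilde h_i$ is $C^{1,\beta}$ for some $\beta\in(0,1)$.
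\item If $h_1=1-h_0$ or $h_1\equiv1$, then $\tilde h_0\ge0$. In these cases the stagnation region is nonempty whenever $h_0$ takes a negative value.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof gives some further information. Uniqueness holds in a class that allows stagnation regions (Corollary \ref{corfar}). The function $\tilde h_0$ is convex, and $\tilde h_1$ is concave, on every interval where it is off the wall (Lemma \ref{lemconvex}). A stagnation region is present whenever $\Omega$ contains a disc of diameter greater than $1$ (Remark \ref{remdisc}).
\end{remark}

\subsection{Related results}
For rotational nozzle flows with a non-stagnant upstream state we refer to \cite{XX,CHWX}. In \cite{LLSX}, Theorem \ref{thmU} is obtained from a study of a non-Lipschitz ODE and two applications of the sliding method. Theorem \ref{thmE} is obtained from energy minimizers in truncated nozzles. The free boundary is treated there with the theory of the obstacle problem, including interior regularity \cite{C77}, the structure of singular points, the classification of global solutions, contact with a fixed boundary \cite{SU}, and higher regularity \cite{KN}. None of these is used below. We do keep from \cite{LLSX} the stream function formulation, the downstream profile, and two intermediate goals: monotonicity in a cone of directions, and quadratic growth followed by a rescaled Schauder estimate.

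For the flat strip, Gui, Xie and Xu \cite{GXX} have already given a short proof of a stronger rigidity theorem, based on the equation for the flow angle. For curved nozzles, the closest precedent for our uniqueness proof is due to Chen, Huang, Wang and Xiang \cite{CHWX}, who compare non-degenerate flows by a Caccioppoli inequality in Lagrangian coordinates. Streamline heights are also used by Cheng and Gu \cite{CG} for jets, and by Cao, Fan and Zhan \cite{CFZ} for flows with stagnation points in a rectangle. What we add is that the Caccioppoli argument survives stagnation, and that stagnation regions contribute boundary terms of the right sign.

Several other devices are borrowed. Monotone iteration is classical \cite{Sat}, and so is the use of Harnack's inequality to obtain quadratic growth \cite{C98}. The maximum principle for the pressure is an instance of the $P$-function method \cite{Mod}; it is applied to the rigidity of Euler flows in \cite{GLXX}. A link between an extremum of the pressure and the curvature of free streamlines is familiar from cavity flows \cite{BZ}. Degenerate equations for quotients of solutions are used for boundary regularity in \cite{TTV,Zh}, and trading a power weight for extra variables goes back at least to \cite{Wei}.

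\subsection{Key ideas of the proofs}
Label each streamline by the flux $t$ below it, and let $H(s,t)$ be its height at $x_1=s$. Two flows with the same upstream state satisfy, in these coordinates,
\begin{equation}\label{identity}
\p_s\big[(H-H^*)(u_2-u_2^*)\big]+\p_t\big[(H-H^*)(p-p^*)\big]
=\frac12\Big(\frac1{u_1}+\frac1{u_1^*}\Big)|\bu-\bu^*|^2 .
\end{equation}
A small horizontal velocity only increases the weight on the right. One integration therefore gives uniqueness, and uniqueness in a strip identifies the far fields.

For the free boundary, the main point is that the pressure never exceeds its value in the stagnation region. This lets us compare the flow with a Poiseuille profile bent around a circle, and Hopf's lemma then shows that the free arcs are convex. For $C^1$ regularity, including at the wall, it only remains to exclude corners. Unique continuation for harmonic functions does this.

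\subsection{Organization of the paper}
Sections \ref{secstream} and \ref{secshear} introduce the stream functions and the shear flows. Theorem \ref{thmU} is proved in Section \ref{secunique} and Theorem \ref{thmE} in Section \ref{secexist}.

\subsection{Notation}
The wall $\Gamma_i$ is the graph of $h_i$. Functions in $C^{k,\gamma}(\bar\Omega)$ have finite norm on the whole nozzle. For Lipschitz $\bu$ and $p$, the equations in \eqref{euler} are understood almost everywhere. We put
\[
L=\max_i\|h_i'\|_\infty,\qquad K=1+\max_i\|h_i''\|_\infty .
\]
Let $\bar\varphi_1(s)=\int_0^s\bar u_1=Q(3s^2-2s^3)$ on $[0,1]$, let $\kappa:[0,Q]\to[0,1]$ be its inverse, and set
\[
f(t)=\bar u_1'(\kappa(t))=6Q(1-2\kappa(t)),\qquad F(t)=\tfrac12\bar u_1(\kappa(t))^2 .
\]
Then $f\in C^{1/2}([0,Q])\cap C^\infty((0,Q))$ is decreasing, $|f|\le 6Q$, $f(Q-t)=-f(t)$, $F'=f$, and $F(0)=F(Q)=0$. The only results we quote in the proofs are standard facts on linear elliptic equations, for which we refer to \cite{GT}.

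\section{Stream function formulation}\label{secstream}

\begin{definition}
Let $\Omega$ be the nozzle or a horizontal strip. A function $\psi\in C^{1,1/2}(\bar\Omega)$ is \emph{admissible} if $\psi=0$ on $\Gamma_0$, $\psi=Q$ on $\Gamma_1$, $\p_2\psi\ge0$ in $\Omega$, and
\[
\Delta\psi=f(\psi)\quad\text{in }\tO:=\{0<\psi<Q\}
\]
in the sense of distributions. Its velocity and pressure are
\begin{equation}\label{up}
\bu=(\p_2\psi,-\p_1\psi),\qquad p=F(\psi)-\tfrac12|\bu|^2 .
\end{equation}
\end{definition}

We extend $\psi$ by $0$ below $\Gamma_0$ and by $Q$ above $\Gamma_1$, which gives a Lipschitz function on $\R^2$. Define
\[
\tilde h_0(x_1)=\max\{x_2:\psi(x_1,x_2)=0\},\qquad
\tilde h_1(x_1)=\min\{x_2:\psi(x_1,x_2)=Q\}.
\]
Then $h_0\le\tilde h_0<\tilde h_1\le h_1$, and $\tO$ is the region between the graphs of $\tilde h_0$ and $\tilde h_1$.

\begin{lemma}\label{lembasic}
Let $\psi$ be admissible. In $\tO$, the pair $(\bu,p)$ is a smooth solution of the Euler equations with $u_1>0$. In $\Omega\setminus\tO$, one has $\bu=0$ and $p=0$.
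\end{lemma}

\begin{proof}
Points of $\Omega\setminus\tO$ are interior extrema of $\psi$, which gives the second assertion. In $\tO$, the function $\psi$ is smooth by interior regularity, and differentiating \eqref{up} gives the Euler equations. Moreover $u_1\ge0$ and $\Delta u_1=f'(\psi)u_1\le0$ there. If $u_1$ had a zero in $\tO$, it would vanish on a component of $\tO$, hence on a whole vertical section of $\tO$. But $\psi$ rises from $0$ to $Q$ along each such section.
\end{proof}

\begin{pro}\label{propstream}
Every flow as in Theorem \ref{thmU} is the velocity of an admissible function with $\tO=\Omega$.
\end{pro}

\begin{proof}
Since $\bu$ is divergence free and tangent to the walls, $\bu=(\p_2\psi,-\p_1\psi)$ for some $\psi\in C^3(\Omega)\cap C^{1,1}(\bar\Omega)$ that vanishes on $\Gamma_0$ and is constant on $\Gamma_1$. The upstream condition gives $\psi(x_1,\cdot)\to\bar\varphi_1$ uniformly as $x_1\to-\infty$, so this constant is $Q$.

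As $u_1>0$, we have $0<\psi<Q$ in $\Omega$, and each level set of $\psi$ is a $C^3$ graph over $\R$. The curl of \eqref{euler} reads $\bu\cdot\nabla\Delta\psi=0$, so $\Delta\psi$ is constant on each of these graphs. Thus $\Delta\psi=g(\psi)$ with $g$ continuous on $(0,Q)$. The translates $\psi(x_1-k,x_2)$ solve the same equation. Letting $k\to\infty$ in the sense of distributions gives $\bar\varphi_1''=g(\bar\varphi_1)$ on $(0,1)$, that is, $g=f$.
\end{proof}

\section{The shear flows}\label{secshear}

For $c\ge0$ let
\[
X_c(t)=\int_0^t\frac{d\tau}{\sqrt{2F(\tau)+c^2}},\qquad 0\le t\le Q.
\]
Then $X_0=\kappa$, and $X_c(Q)$ decreases continuously and strictly from $1$ to $0$ as $c$ runs from $0$ to $\infty$. Given $d\in(0,1]$, let $c_d$ be the number with $X_{c_d}(Q)=d$. Let $\bar\varphi_d:[0,d]\to[0,Q]$ be the inverse of $X_{c_d}$, and put $\bar u_{1,d}=\bar\varphi_d'$. Then
\[
\bar u_{1,d}=\sqrt{2F(\bar\varphi_d)+c_d^2},\qquad \bar\varphi_d''=f(\bar\varphi_d).
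\]
Hence $\bar\varphi_d(x_2)$ is admissible in $\R\times(0,d)$, its set $\tO$ is the whole strip, and its pressure is the constant $-c_d^2/2\le0$. These are the profiles of \cite[Section 3]{LLSX}, and $d=1$ gives the Poiseuille flow.

\section{Uniqueness and far field behavior}\label{secunique}

Let $\psi$ be admissible. By Lemma \ref{lembasic}, the relation $\psi(s,H(s,t))=t$ defines a smooth bounded function $H$ on $\R\times(0,Q)$. We regard $\bu$ and $p$ as functions of $(s,t)$ by evaluating them at $(s,H(s,t))$. Then $\p_s=u_1^{-1}\bu\cdot\nabla$ and $\p_t=u_1^{-1}\p_2$. Therefore
\begin{equation}\label{lagr}
\p_sH=\frac{u_2}{u_1},\qquad \p_tH=\frac1{u_1},\qquad \p_su_2+\p_tp=0,
\end{equation}
the last relation being the vertical momentum equation. For each $s$, the height $H(s,t)$ tends to $\tilde h_0(s)$ as $t\to0$ and to $\tilde h_1(s)$ as $t\to Q$. So $H$, $\bu$ and $p$ have pointwise limits at $t=0$ and $t=Q$.

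\begin{pro}\label{propunique}
Let $\psi$ and $\psi^*$ be admissible in the same domain. Then $H-H^*$ is constant. If $\tO^*=\Omega$, then $\psi=\psi^*$.
\end{pro}

\begin{proof}
\emph{Step 1. The identity.} Put $w=H-H^*$. By \eqref{up}, at the same point $(s,t)$,
\begin{equation}\label{pdiff}
p-p^*=\tfrac12\big(|\bu^*|^2-|\bu|^2\big).
\end{equation}
By \eqref{lagr}, the left side of \eqref{identity} equals
\begin{align*}
&\Big(\frac{u_2}{u_1}-\frac{u_2^*}{u_1^*}\Big)(u_2-u_2^*)
+\frac12\Big(\frac1{u_1}-\frac1{u_1^*}\Big)\big(|\bu^*|^2-|\bu|^2\big)\\
&\qquad=\frac12\Big(\frac1{u_1}+\frac1{u_1^*}\Big)(u_2-u_2^*)^2
+\frac{(u_1^*-u_1)\big((u_1^*)^2-u_1^2\big)}{2u_1u_1^*},
\end{align*}
and this is the right side of \eqref{identity}.

\emph{Step 2. The boundary terms.} If $w(s,0)>0$, then $\tilde h_0(s)>h_0(s)$. Hence $\bu(s,0)=0$ by Lemma \ref{lembasic}, and $p\ge p^*$ at $(s,0)$ by \eqref{pdiff}. If $w(s,Q)>0$, then $\tilde h_1^*(s)<h_1(s)$, so $\bu^*(s,Q)=0$ and $p\le p^*$ at $(s,Q)$. Exchanging the two flows covers the case $w<0$. Thus
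\begin{equation}\label{sign}
w(p-p^*)\ge0\quad\text{at }t=0,\qquad w(p-p^*)\le0\quad\text{at }t=Q.
\end{equation}

\emph{Step 3. Integration.} Let $M$ be an upper bound for $u_1$ and $u_1^*$, and let $\eta(s)=(1-|s|/R)_+$. Multiply \eqref{identity} by $\eta^2$, integrate over $\R\times(\delta,Q-\delta)$, and let $\delta\to0$. By \eqref{sign} and dominated convergence,
\[
\frac1M\iint\eta^2|\bu-\bu^*|^2\,ds\,dt\le2\|w\|_\infty\iint|\eta\eta'|\,|\bu-\bu^*|\,ds\,dt.
\]
The Cauchy--Schwarz inequality gives $\iint\eta^2|\bu-\bu^*|^2\le 8QM^2\|w\|_\infty^2/R$. Letting $R\to\infty$, we find $\bu=\bu^*$ as functions of $(s,t)$. By \eqref{lagr}, $w$ is constant.

If $\tO^*=\Omega$, then $w(\cdot,0)=\tilde h_0-h_0\ge0$ and $w(\cdot,Q)=\tilde h_1-h_1\le0$. So $w=0$ and $\psi=\psi^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
Apply Propositions \ref{propstream} and \ref{propunique}.
\end{proof}

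\begin{corollary}\label{corfar}
If $\psi$ is admissible in the nozzle, then $\psi(x_1,\cdot)\to\bar\varphi_1$ in $C^1([0,1])$ as $x_1\to-\infty$, and $\psi(x_1,\cdot)\to\bar\varphi_{b-a}(\cdot-a)$ in $C^1([a,b])$ as $x_1\to+\infty$. The nozzle has at most one admissible function.
\end{corollary}

\begin{proof}
Let $\tau_k\to+\infty$. A subsequence of $\psi(x_1+\tau_k,x_2)$ converges in $C^1_{\rm loc}(\R\times[a,b])$, and its limit is admissible in the strip $\R\times(a,b)$. By Proposition \ref{propunique} the limit is $\bar\varphi_{b-a}(x_2-a)$, whatever the sequence. The upstream end is treated in the same way. In particular $H(s,Q/2)\to1/2$ as $s\to-\infty$. Hence the constant $H-H^*$ is zero for any two admissible functions.
\end{proof}

\section{Existence and analysis of the stagnation region}\label{secexist}

\subsection{Construction by monotone iteration}
We use two linear facts, in which $\lambda>0$.
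\begin{enumerate}
\item[(a)] Let $D\subset\Omega$ be open, and let $\phi\in W^{2,4}_{\rm loc}(D)\cap C(\bar D)$ be bounded. If $(\lambda-\Delta)\phi\ge0$ in $D$ and $\phi\ge0$ on $\p D$, then $\phi\ge0$ in $D$.
\item[(b)] For $g\in L^\infty(\Omega)$, the equation $(\lambda-\Delta)\phi=g$ has a bounded solution with $\phi=0$ on $\Gamma_0$ and $\phi=Q$ on $\Gamma_1$. With $C$ depending only on $\Omega$,
\begin{equation}\label{Lp}
\|\phi\|_{C^{1,1/2}(\bar\Omega)}+\sup_{\tau\in\R}\|\phi\|_{W^{2,4}(\Omega\cap\{|x_1-\tau|<1\})}
\le C\big(\|\phi\|_\infty+\|\Delta\phi\|_\infty\big).
\end{equation}
\end{enumerate}
For (a), apply the weak maximum principle \cite[Theorem 9.1]{GT} to $\phi+\delta\cosh(\sqrt\lambda\,x_1)$ and let $\delta\to0$. For (b), subtract $Q(x_2-h_0)/(h_1-h_0)$ and solve the Dirichlet problem on bounded $C^2$ domains exhausting $\Omega$. The maximum principle bounds these solutions uniformly, and one passes to the limit with the local $W^{2,4}$ estimates; see \cite[Theorems 9.11, 9.13 and 9.15]{GT}.

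\begin{pro}\label{propexist}
The nozzle has an admissible function $\psi$. It belongs to $W^{2,4}_{\rm loc}(\bar\Omega)$, satisfies $|\Delta\psi|\le6Q$ a.e.\ in $\Omega$, and
\begin{equation}\label{cone}
\psi(x+e)\ge\psi(x)\qquad\text{for all }x,e\in\R^2\text{ with }e_2\ge L|e_1|.
\end{equation}
Consequently $|u_2|\le Lu_1$, and $\tilde h_0$, $\tilde h_1$ are $L$-Lipschitz.
\end{pro}

\begin{proof}
\emph{Step 1. Iteration.} Let $f_\epsilon=\chi_\epsilon f$, where $\chi_\epsilon\in C_c^\infty((0,Q))$, $0\le\chi_\epsilon\le1$, and $\chi_\epsilon=1$ on $[\epsilon,Q-\epsilon]$. Choose $\lambda>0$ so that $G(t)=\lambda t-f_\epsilon(t)$ is increasing on $[0,Q]$. Note that $G(0)=0$ and $G(Q)=\lambda Q$. Starting from $\psi^0=0$, solve
\[
(\lambda-\Delta)\psi^{n+1}=G(\psi^n)\ \text{ in }\Omega,\qquad
\psi^{n+1}=0\ \text{ on }\Gamma_0,\qquad \psi^{n+1}=Q\ \text{ on }\Gamma_1 .
\]
By (a) and induction, $0\le\psi^n\le\psi^{n+1}\le Q$.

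\emph{Step 2. Monotonicity.} Fix $e$ with $e_2>L|e_1|$. Let $D=\Omega\cap(\Omega-e)$ and $\phi^n=\psi^n(\cdot+e)-\psi^n$, so that $\phi^0=0$. If $x\in\p D$, then $x$ and $x+e$ lie in $\bar\Omega$, and one of them is on a wall. The choice of $e$ excludes $x\in\Gamma_1$ and $x+e\in\Gamma_0$. So $x\in\Gamma_0$ or $x+e\in\Gamma_1$, and in both cases $\phi^{n+1}(x)\ge0$. If $\phi^n\ge0$ in $D$, then also $(\lambda-\Delta)\phi^{n+1}\ge0$ in $D$. By (a) and induction, $\phi^n\ge0$ in $D$ for all $n$.

\emph{Step 3. Passage to the limit.} By \eqref{Lp}, the increasing sequence $\psi^n$ converges in $C^1_{\rm loc}(\bar\Omega)$ to a solution $\psi_\epsilon$ of $\Delta\psi_\epsilon=f_\epsilon(\psi_\epsilon)$. Since $0\le\psi_\epsilon\le Q$ and $|f_\epsilon|\le6Q$, the bound \eqref{Lp} for $\psi_\epsilon$ is uniform in $\epsilon$. Along a sequence $\epsilon\to0$, the functions $\psi_\epsilon$ converge to some $\psi$ in $C^1_{\rm loc}(\bar\Omega)$ and weakly in $W^{2,4}_{\rm loc}(\bar\Omega)$.

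On a compact subset of $\{0<\psi<Q\}$ we have $f_\epsilon(\psi_\epsilon)=f(\psi_\epsilon)$ for small $\epsilon$, so $\Delta\psi=f(\psi)$ there. Step 2 gives \eqref{cone} when $e_2>L|e_1|$ and $x,x+e\in\Omega$. The other cases follow from the way $\psi$ is extended and from continuity. In particular $\p_2\psi\ge0$, and $\psi$ is admissible.
\end{proof}

From now on $\psi$ is this function, which is the only admissible one by Corollary \ref{corfar}. Since $f(Q-t)=-f(t)$, the function $Q-\psi(x_1,1-x_2)$ is the admissible function of the nozzle reflected in the line $x_2=1/2$. Each statement about the lower boundary therefore yields one about the upper boundary.

\subsection{Lipschitz regularity of the velocity}
Let $Z=\{z\in\bar\Omega:\bu(z)=0\}$. This closed set contains $\Omega\setminus\tO$ and is disjoint from $\tO$.

\begin{pro}\label{proplip}
There is a constant $C$ such that
\begin{equation}\label{growth}
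|\psi(x)-\psi(z)|\le C|x-z|^2\qquad\text{for all }z\in Z,\ x\in\R^2 .
\end{equation}
Moreover $\bu\in C^{0,1}(\bar\Omega)$, and $(\bu,p)$ solves \eqref{euler}.
\end{pro}

\begin{proof}
Fix $r_0\in(0,1/K]$ with $2r_0\|\nabla\psi\|_\infty<Q$. Then $\psi$ cannot take both values $0$ and $Q$ on a closed disc of radius $r_0$.

\emph{Step 1. Quadratic growth.} By reflection we may assume $\psi(z)=0$. Let $\nu$ be the upward unit normal to $\Gamma_0$ at $(z_1,h_0(z_1))$. For $0<R\le r_0$ put $\xi=z+R\nu$ and $B=B_R(\xi)$. The disc $B$ is an upward translate of a disc tangent to $\Gamma_0$ from above. Since $R\le1/K$, it lies above $\Gamma_0$. It does not meet $\Gamma_1$, so $B\subset\Omega$.

Let $V\ge0$ be the harmonic function in $B$ equal to $\psi$ on $\p B$. As $|\Delta\psi|\le6Q$, the maximum principle gives
\begin{equation}\label{replace}
|\psi(x)-V(x)|\le\tfrac32Q\big(R^2-|x-\xi|^2\big)\quad\text{in }B.
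\end{equation}
By Harnack's inequality in a disc, \eqref{replace}, and $\nabla\psi(z)=0$,
\[
\frac{s}{2R}\,V(\xi)\le V(z+s\nu)\le o(s)+3QRs\qquad\text{as }s\downarrow0 .
\]
Hence $V(\xi)\le6QR^2$. The point $(z_1,z_2+R\nu_2)$ is at distance $R|\nu_1|\le RL/\sqrt{1+L^2}$ from $\xi$. Harnack's inequality and \eqref{replace} now give $\psi(z_1,z_2+R\nu_2)\le CR^2$. Since $\nu_2\ge(1+L^2)^{-1/2}$ and $\psi\le Q$, it follows that $\psi(z_1,z_2+s)\le Cs^2$ for all $s>0$. By \eqref{cone},
\[
0\le\psi(x)\le\psi\big(z_1,z_2+(1+L)|x-z|\big)\le C|x-z|^2 .
\]

\emph{Step 2. Second derivatives.} Let $x\in\tO$ and $r=\min\{r_0,\dist(x,Z)\}$. The disc $B_r(x)$ meets at most one wall, and $B_r(x)\cap\Omega\subset\tO$. Also $\osc_{B_r(x)}\psi\le Cr^2$: this follows from \eqref{growth} if $r<r_0$ and is trivial if $r=r_0$. Consider
\[
\phi(y)=r^{-2}\big(\psi(x+ry)-\psi(x)\big)\quad\text{on }D=\{y\in B_1(0):x+ry\in\Omega\}.
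\]
This function is constant on the rescaled wall, whose $C^{2,\alpha}$ character is uniformly controlled because $r\le1$. The interior and boundary Schauder estimates \cite[Theorem 4.6, Corollary 6.7 and Lemma 6.18]{GT} give
\[
|D^2\psi(x)|=|D^2\phi(0)|\le C\big(\|\phi\|_{L^\infty(D)}+\|f(\psi(x+r\,\cdot))\|_{C^{1/2}(\bar D)}\big)\le C,
\]
because $\psi$ is Lipschitz and $f\in C^{1/2}$.

On $\Omega\setminus\tO$ we have $\nabla\psi=0$, so $D^2\psi=0$ a.e.\ there. Thus $\psi\in W^{2,\infty}(\Omega)$. As $\Omega$ is a bi-Lipschitz image of a strip, $\bu$ and $p$ are Lipschitz on $\bar\Omega$. Their gradients vanish a.e.\ on $\Omega\setminus\tO$, so the Euler equations hold a.e.\ in $\Omega$ by Lemma \ref{lembasic}. The slip condition holds because $\psi$ is constant on each wall.
\end{proof}

\subsection{The sign of the pressure}
Let $\sigma=u_2/u_1$ be the slope of the streamlines in $\tO$, so that $|\sigma|\le L$. Using $\Div\bu=0$, the momentum equations read $\p_1p=u_1^2\,\p_2\sigma$ and $\p_2p=-u_1^2\,\p_1\sigma$. Hence
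\begin{equation}\label{conj}
\Div(u_1^{-2}\nabla p)=0,\qquad \Div(u_1^2\nabla\sigma)=0\qquad\text{in }\tO .
\end{equation}
Put $v=\kappa(\psi)$ on $\R^2$. For $x\in\tO$, this is the upstream height of the streamline through $x$.

\begin{lemma}\label{lempressure}
One has $p\le0$ in $\bar\Omega$ and $|\nabla v|\ge1$ in $\tO$. Furthermore,
\begin{equation}\label{distance}
\dist\big(x,\{v=\ell\}\big)\le|v(x)-\ell|\qquad\text{for all }x\in\tO,\ \ell\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
On $\bar\Omega\setminus\tO$ we have $F(\psi)=0$, so $p\le0$. By Corollary \ref{corfar}, $p$ tends uniformly to $0$ upstream and to $-c_{b-a}^2/2$ downstream. If $\sup p>0$, the maximum points of $p$ would form a nonempty compact subset of $\tO$. By \eqref{conj} and the strong maximum principle this set would also be open, which is impossible. So $p\le0$.

Since $\nabla\psi=\bar u_1(v)\nabla v$, we have $2p=\bar u_1(v)^2(1-|\nabla v|^2)$ in $\tO$. Thus $|\nabla v|\ge1$. The integral curve of $\nabla v/|\nabla v|^2$ through $x$ has speed at most $1$, and $v$ changes at unit rate along it. It therefore continues in both directions until $v$ reaches $0$ and $1$. This proves \eqref{distance}.
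\end{proof}

\subsection{Regularity of the free boundary}

\begin{lemma}\label{lemconvex}
The function $\tilde h_0+\frac K2x_1^2$ is convex on $\R$. The function $\tilde h_0$ is convex on each interval where $\tilde h_0>h_0$.
\end{lemma}

\begin{proof}
Let $k>0$, and suppose that $\tilde h_0+\frac k2x_1^2$ is not convex on an open interval $I$. After subtracting a suitable affine function, it has a local maximum at some $z_1\in I$. This means that a parabola $q$ with $q''=-k$ satisfies $q\ge\tilde h_0$ near $z_1$, with equality at $z_1$. We claim that $z=(z_1,\tilde h_0(z_1))$ lies on $\Gamma_0$. Granting this, $q$ also touches $h_0$ from above, so $h_0''(z_1)\le-k$ and $k<K$. The first assertion then follows by taking $k=K$, and the second by letting $k\to0$.

Suppose that $z\notin\Gamma_0$, so that $\nabla\psi(z)=0$. Take a disc $B_R(\xi)$ tangent to the parabola at $z$, with its center on the lower side, and with $1/R$ less than the curvature of the parabola at $z$. For small $\delta>0$, all zeros of $\psi$ in $B_{2\delta}(z)$ lie in $\overline{B_R(\xi)}$, and
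\[
N:=B_\delta(z)\setminus\overline{B_R(\xi)}\subset\tO .
\]
Put $\rho(x)=|x-\xi|-R$. A zero of $\psi$ nearest to a point $x\in N$ lies in $B_{2\delta}(z)$. Hence \eqref{distance} with $\ell=0$ gives $0<\rho\le v<1$ in $N$. The function
\[
W=\psi-\bar\varphi_1(\rho)=\bar\varphi_1(v)-\bar\varphi_1(\rho)
\]
is therefore nonnegative in $N$, and
\[
\Delta W=\bar u_1'(v)-\bar u_1'(\rho)-\frac{\bar u_1(\rho)}{|x-\xi|}
=-12Q(v-\rho)-\frac{\bar u_1(\rho)}{|x-\xi|}<0\quad\text{in }N.
\]
So $W>0$ in $N$, while $W(z)=0$. Hopf's lemma gives $\nabla W(z)\ne0$. This contradicts $\nabla\psi(z)=0$ and $\bar\varphi_1'(0)=0$.
\end{proof}

\begin{pro}\label{propC1}
The function $\tilde h_0$ belongs to $C^1(\R)$.
\end{pro}

\begin{proof}
By Lemma \ref{lemconvex}, $\tilde h_0$ has left and right derivatives $m_-\le m_+$ at each point $z_1$. A differentiable convex function is $C^1$, so it suffices to exclude $m_-<m_+$.

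Suppose that $m_-<m_+$. The set $\{\tilde h_0=h_0\}$ cannot accumulate at $z_1$ from both sides, since then $m_\pm=h_0'(z_1)$. Say that $\tilde h_0>h_0$ on $(z_1,z_1+\delta)$; the other case is the same. The graph over this interval lies in $Z$, and so does its endpoint $z=(z_1,\tilde h_0(z_1))$.

By Proposition \ref{proplip}, the functions $\psi_r(x)=r^{-2}\psi(z+rx)$ satisfy $\psi_r(0)=0$ and $|\nabla\psi_r(x)|\le C|x|$ a.e. Along a sequence $r\to0$ they converge locally uniformly to some $\psi_0$. The rescaled graphs of $\tilde h_0$ converge locally uniformly to the boundary of the sector
\[
S=\{x_2>\max(m_-x_1,m_+x_1)\}.
\]
Hence $\psi_0=0$ on $\p S$ and $\Delta\psi_0=f(0)=6Q$ in $S$. Let $T=\{(s,m_+s):s>0\}$, and let $\nu$ be a unit normal to $T$. Applying \eqref{growth} along the free arc gives $0\le\psi_0\le C\dist(\cdot,T)^2$.

Thus $\psi_0-3Q(x\cdot\nu)^2$ is harmonic in $S$ and is $O(\dist(x,T)^2)$. It extends harmonically across $T$ by reflection, with zero Cauchy data on $T$. So it vanishes identically in $S$. But on the other side of $S$ we have $\psi_0=0$ and $x\cdot\nu\ne0$, a contradiction.
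\end{proof}

For the H\"older continuity of $\tilde h_0'$ we use the De Giorgi--Nash theorem \cite[Theorem 8.22]{GT}: if $\mathcal A$ is bounded, measurable and uniformly elliptic in a ball of $\R^n$, then every $H^1_{\rm loc}$ weak solution of $\Div(\mathcal A\nabla\Sigma)=0$ is locally H\"older continuous.

\begin{pro}\label{propholder}
If $\tilde h_0(z_1)>h_0(z_1)$, then $\tilde h_0$ is $C^{1,\beta}$ near $z_1$ for some $\beta\in(0,1)$.
\end{pro}

\begin{proof}
\emph{Step 1. The equation for the slope.} Put $y=x_2-\tilde h_0(x_1)$. In the coordinates $(x_1,y)$, we work in a small half disc centered at $(z_1,0)$ and contained in $\{y>0\}$. Since $\bu$ is Lipschitz and vanishes at $y=0$, we have $u_1\le Cy$. From $|\nabla v|\ge1$ and $|\p_1v|\le L\p_2v$ we get $\p_2v\ge\mu:=(1+L^2)^{-1/2}$. Hence $v\ge\mu y$, and $u_1=\bar u_1(v)\p_2v\ge3Q\mu^2y$ as long as $v\le1/2$. The second equation in \eqref{conj} thus takes the weak form
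\[
\Div(y^2A\nabla\sigma)=0\quad\text{for }y>0,\qquad
A=\frac{u_1^2}{y^2}\begin{pmatrix}1&-\tilde h_0'\\-\tilde h_0'&1+(\tilde h_0')^2\end{pmatrix},
\]
where $A$ is bounded and uniformly elliptic.

\emph{Step 2. Removing the weight.} For $Y\in\R^3$ set $\Sigma(x_1,Y)=\sigma(x_1,|Y|)$. This is a bounded function on a ball of $\R^4$, of class $C^1$ off the axis $\{Y=0\}$. Let $\mathcal A$ act as $A$ on the plane spanned by $(1,0)$ and $(0,Y/|Y|)$, and as the identity on its orthogonal complement. If $\zeta$ is a $C^1$ test function supported off the axis and $\bar\zeta(x_1,y)$ is its mean over $|Y|=y$, then
\[
\int\mathcal A\nabla\Sigma\cdot\nabla\zeta\,dx_1\,dY=4\pi\int y^2A\nabla\sigma\cdot\nabla\bar\zeta\,dx_1\,dy=0 .
\]
Choose smooth cutoffs $\eta_\delta(Y)$ equal to $0$ for $|Y|\le\delta$ and to $1$ for $|Y|\ge2\delta$, with $|\nabla\eta_\delta|\le2/\delta$. On the ball, $\int|\nabla\eta_\delta|^2=O(\delta)$. Now let $\zeta$ be any test function in the ball. Testing with $\zeta^2\eta_\delta^2\Sigma$ gives
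\[
\int\zeta^2\eta_\delta^2|\nabla\Sigma|^2\le C\int|\nabla(\zeta\eta_\delta)|^2\le C_\zeta .
\]
So $\zeta\eta_\delta\Sigma$ is bounded in $H^1$, and $\Sigma\in H^1_{\rm loc}$. Testing with $\zeta\eta_\delta$ and letting $\delta\to0$ shows that $\Div(\mathcal A\nabla\Sigma)=0$ in the whole ball. By the De Giorgi--Nash theorem, $\sigma$ is H\"older continuous up to $y=0$.

The streamlines $H(\cdot,t)$ have slope $\sigma$, and they converge to $\tilde h_0$ uniformly as $t\to0$ because $v\ge\mu y$. Therefore $\tilde h_0'=\Sigma(\cdot,0)$ near $z_1$, and this function is H\"older continuous.
\end{proof}

\subsection{Occurrence of stagnation and conclusion}

\begin{pro}\label{propstag}
If $h_1=1-h_0$ or $h_1\equiv1$, then $\tilde h_0\ge0$.
\end{pro}

\begin{proof}
We show that $x_2>0$ in $\tO$.

\emph{Case 1. $h_1=1-h_0$.} By uniqueness, $\psi(x_1,x_2)=Q-\psi(x_1,1-x_2)$. The streamline $\{v=1/2\}$ is therefore the line $x_2=1/2$. By \eqref{distance}, $|x_2-1/2|\le|v-1/2|<1/2$ in $\tO$.

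\emph{Case 2. $h_1\equiv1$.} Suppose that $\{\tilde h_1<1\}$ has a component $I$. By Lemma \ref{lemconvex} and reflection, $1-\tilde h_1$ is convex on $I$. It is also positive and bounded there, and it vanishes at any finite endpoint of $I$. This is possible only if $I=\R$ and $\tilde h_1$ is a constant less than $1$, which contradicts the upstream limit in Corollary \ref{corfar}. Hence $\tilde h_1\equiv1$ and $\{v=1\}=\{x_2\ge1\}$. By \eqref{distance}, $1-x_2\le1-v<1$ in $\tO$.
\end{proof}

\begin{remark}\label{remdisc}
In any nozzle, \eqref{distance} gives $\dist(x,\{v=0\})+\dist(x,\{v=1\})\le1$ for $x\in\tO$. So $\tO$ contains no disc of diameter greater than $1$. If $\Omega$ contains such a disc, a stagnation region must occur.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $\bu$ be the velocity of the function $\psi$ from Proposition \ref{propexist}. It is a Lipschitz solution of \eqref{euler} by Proposition \ref{proplip}. Part (1) follows from Corollary \ref{corfar}. Parts (2) and (3) follow from Lemma \ref{lembasic} and Propositions \ref{propC1} and \ref{propholder}, applied to the nozzle and to its reflection. Part (4) follows from Proposition \ref{propstag}, since $\bu$ then vanishes on the open set $\Omega\cap\{x_2<0\}$.
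\end{proof}

\end{document}
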